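\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Nic}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Symm}{\mathbb{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}[1]{{\overleftarrow D}_{#1}}
\newcommand{\dd}[1]{{\overleftarrow\partial}_{\!#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\newenvironment{xlemma}{\subsection{Lemma}\itshape}{\par}
\newenvironment{xtheorem}{\subsection{Theorem}\itshape}{\par\medskip}
\newenvironment{xcriterion}{\subsection{Criterion}\itshape}{\par}
\newenvironment{xremark}{\subsection{Remark}}{\par}

\begin{document}

\title[A short proof of Bazlov's theorem]
{A short proof of Bazlov's theorem on coinvariant algebras
in Nichols-Woronowicz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bazlov, the coinvariant algebra of a finite Coxeter
group $W$ embeds in a Nichols-Woronowicz algebra $\Nic_W$. We prove
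this theorem, for all reflection submodules, by one induction on the
degree. The induction gives commutativity, the vanishing of invariants
and injectivity together, and uses no invariant theory beyond
averaging over the group. We also give a short proof of the companion
theorem on the nilCoxeter subalgebra of $\Nic_W$.
\end{abstract}
\subjclass[2020]{Primary 16T05, secondary 20F55, 14M15}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fomin and Kirillov \cite{FK} discovered that the cohomology ring of
the manifold of flags in $\C^n$, which is the coinvariant algebra of
the symmetric group, sits inside a noncommutative quadratic algebra
$\mathcal{E}_n$. Kirillov and Maeno \cite{KM1} found similar models for
several other Weyl groups. Building on the work of Milinski and
Schneider \cite{MS} and of Majid \cite{M}, Bazlov \cite{B} then treated
all finite Coxeter groups $W$ at once, by means of a Nichols-Woronowicz
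algebra $\Nic_W$. His main theorem says that a homomorphic image $U$ of
the reflection representation $\h$ in the degree one part of $\Nic_W$
generates the coinvariant algebra of a reflection subgroup of $W$. For
generic $U$, this subgroup is $W$ itself.

The proof in \cite{B} has three stages. A calculation with the braiding
shows that the elements of $U$ commute, which yields a homomorphism
$S(\h)\to\Nic_W$. Next, this homomorphism is shown to kill the
invariants of positive degree. Finally, the duality between the
coinvariant and nilCoxeter algebras, imported from Schubert calculus,
shows that these invariants generate the kernel. Kirillov and Maeno
\cite{KM2} extended the theorem to complex reflection groups along the
same lines, with other structural results on coinvariants at the last
stage. Bazlov and Berenstein \cite{BB} recovered it from an embedding
of restricted Cherednik algebras in braided Heisenberg doubles.

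In the present paper we replace the three stages by one. We map the
\emph{free} algebra $T(U)$ onto the polynomial algebra, which requires
no relations to be checked. There are then two ideals in $T(U)$, the
relations of $\Nic_W$ and those of the coinvariant algebra. Neither
contains $1$, and both obey the same rule:
\begin{quote}
\emph{a homogeneous element of positive degree lies in the ideal if and
only if all its derivatives do.}
\end{quote}
By induction on the degree, the two ideals are equal.

The ingredients are known. For Nichols algebras the rule is a standard
restatement of the definition. For coinvariants it is classical
\cite{BGG,D}, and we obtain it by the averaging trick of Chevalley
\cite{C}. The link between braided derivatives and divided differences
comes from \cite{FK,M,B}. The closest precedents for our argument are
\cite[Lemma 4.2]{KM2}, whose proof contains the rule for coinvariants,
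and the comparison of ideals in tensor algebras which underlies the
minimal doubles of \cite{BB}. Our contribution is to show that the rule
alone, applied in $T(U)$, proves the whole theorem.

The paper is organised as follows. Sections \ref{sec_coinv} and
\ref{sec_nichols} define the two algebras and prove the rule for each.
The main theorem is stated and proved in Section~\ref{sec_main}.
Section~\ref{sec_nil}, which is not needed for the main theorem, gives
a short proof of the second theorem of \cite{B}, on the nilCoxeter
algebra. The last section compares our arguments with the earlier ones.
No lemma or theorem of \cite{B} is assumed.


\section{Coinvariant algebras and divided differences}
\label{sec_coinv}

\subsection{Roots and reflections}
We work over $\C$ and refer to \cite{Hu} for Coxeter groups. Fix a
finite Coxeter group $W$ with simple reflections $s_1,\dots,s_r$, and
write $m_{ij}$ for the order of $s_is_j$. Its reflection representation
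$\h$ has a basis of simple roots $\alpha_1,\dots,\alpha_r$ and the
invariant bilinear form $(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$, which
is positive definite on the real span of the $\alpha_i$. The set of
roots is $R=R^+\sqcup -R^+$, and the reflection in $\alpha\in R$ is
$s_\alpha(x)=x-2(x,\alpha)\alpha$.

\subsection{The coinvariant algebra of a reflection subgroup}
\label{coinv}
Given any subset $R'\subseteq R$, let $W'$ be the group generated by
the $s_\alpha$ with $\alpha\in R'$, and let $\h'$ be the span of $R'$.
Then $W'$ is a finite Coxeter group with reflection representation
$\h'$. As $\h'$ is spanned by real vectors, $\h=\h'\oplus\h'^\perp$.
The coinvariant algebra of $W'$ is
\[
   S_{W'}=S(\h')/I,
\]
where the ideal $I$ of the symmetric algebra $S(\h')$ is generated by
the homogeneous $W'$-invariants of positive degree. This ideal is
graded and $W'$-stable.

\subsection{Divided differences}
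As in \cite{B}, derivatives are written on the right. For
$\alpha\in R'$ and $p\in S(\h')$, put
$p\dd{\alpha}=(p-s_\alpha(p))/\alpha$. Clearly
\begin{equation}
\label{leibniz_d}
   1\dd{\alpha}=0,\qquad
   x\dd{\alpha}=2(x,\alpha)\quad(x\in\h'),\qquad
   (pq)\dd{\alpha}=p\,(q\dd{\alpha})+(p\dd{\alpha})\,s_\alpha(q).
\end{equation}
In particular, $\dd{\alpha}$ is an operator of degree $-1$ on $S(\h')$.

\begin{xcriterion}
\label{crit_I}
A homogeneous $p\in S(\h')$ of positive degree lies in $I$ if and only
if $p\dd{\alpha}\in I$ for all $\alpha\in R'$.
\end{xcriterion}
\begin{proof}
The operator $\dd{\alpha}$ commutes with multiplication by invariants,
so it preserves $I$. Conversely, suppose that $p\dd{\alpha}\in I$ for
all $\alpha\in R'$. Multiplying by $\alpha$ gives
$p-s_\alpha(p)\in I$, so the class of $p$ modulo $I$ is fixed by $W'$.
Hence $p$ is congruent to $|W'|^{-1}\sum_{w\in W'}w(p)$, which is an
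invariant without constant term and so lies in $I$.
\end{proof}


\section{The Nichols-Woronowicz algebra $\Nic_W$}
\label{sec_nichols}

\subsection{Definition of $\Nic_W$}
\label{def_B}
Let $V$ be the space with basis $\{[\alpha]\mid\alpha\in R^+\}$, and
put $[-\alpha]=-[\alpha]$. The group $W$ acts on $V$ by
$w[\alpha]=[w\alpha]$. It preserves the bilinear form
$\langle\cdot,\cdot\rangle$ for which this basis is orthonormal, and it
acts by automorphisms on the tensor algebra $T(V)$.

The braiding of $V$ is
$\Psi([\alpha]\otimes v)=s_\alpha(v)\otimes[\alpha]$. Write $\Psi_k$
for $\Psi$ acting in positions $k$, $k+1$ of $V^{\otimes n}$. If
$t_{k_1}\cdots t_{k_l}$ is a reduced word for $\sigma\in\Symm_n$, where
$t_k=(k,k+1)$, then $\Psi_\sigma=\Psi_{k_1}\cdots\Psi_{k_l}$ depends
only on $\sigma$. The Woronowicz symmetriser \cite{Wo} is
$\Sigma_n=\sum_{\sigma\in\Symm_n}\Psi_\sigma$, with
$\Sigma_0$ and $\Sigma_1$ the identity maps. The kernels of the
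$\Sigma_n$ form a two-sided ideal, and the Nichols-Woronowicz algebra
is
\[
   \Nic_W=T(V)/J,\qquad J=\bigoplus_{n\ge 0}\ker\Sigma_n.
\]

\subsection{Braided partial derivatives}
For $\alpha\in R$, define an operator $\D{\alpha}$ on $T(V)$ by
\begin{equation}
\label{def_D}
   (v_1\cdots v_n)\D{\alpha}=\sum_{k=1}^n
   \langle v_k,[\alpha]\rangle\,
   v_1\cdots v_{k-1}\,s_\alpha(v_{k+1}\cdots v_n),
   \qquad v_k\in V.
\end{equation}
Thus $\D{-\alpha}=-\D{\alpha}$, and
\begin{equation}
\label{leibniz_D}
   1\D{\alpha}=0,\qquad
   v\D{\alpha}=\langle v,[\alpha]\rangle\quad(v\in V),\qquad
   (fg)\D{\alpha}=f\,(g\D{\alpha})+(f\D{\alpha})\,s_\alpha(g).
\end{equation}

\begin{xcriterion}
\label{crit_J}
A homogeneous $f\in T(V)$ of positive degree lies in $J$ if and only if
$f\D{\alpha}\in J$ for all $\alpha\in R$.
\end{xcriterion}
\begin{proof}
Let $n=\deg f$. The shortest representatives of the cosets
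$\Symm_{n-1}\sigma$ in $\Symm_n$ are $t_{n-1}\cdots t_k$ for
$1\le k\le n$, the product being empty for $k=n$. Therefore
$\Sigma_n=(\Sigma_{n-1}\otimes\id)\sum_k\Psi_{n-1}\cdots\Psi_k$. In a
monomial $[\gamma_1]\cdots[\gamma_n]$, the operator
$\Psi_{n-1}\cdots\Psi_k$ moves $[\gamma_k]$ to the end and applies
$s_{\gamma_k}$ to the letters it passes. Comparing with \eqref{def_D},
we get
\[
   \Sigma_nf=\sum_{\alpha\in R^+}
   \Sigma_{n-1}(f\D{\alpha})\otimes[\alpha].
\]
The $[\alpha]$ in this sum are linearly independent, whence the claim.
\end{proof}


\section{The subalgebra of $\Nic_W$ generated by a reflection submodule}
\label{sec_main}

\subsection{Reflection submodules and their supports}
We keep the terminology of \cite{B}. A reflection submodule is a
non-zero subspace $U=\mu(\h)$ of $V$, where $\mu\colon\h\to V$ is a map
of $W$-modules. Its support is
\[
   \supp U=\{\alpha\in R\mid \langle U,[\alpha]\rangle\ne 0\},
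\]
and $W(\supp U)$ is the group generated by the $s_\alpha$ with
$\alpha\in\supp U$. If $\supp U=R$, then $U$ is called generic. Here is
Bazlov's main theorem.

\begin{xtheorem}
\label{main}
$(i)$ Every reflection submodule $U\subseteq V$ generates a commutative
subalgebra of $\Nic_W$, which is isomorphic as a graded algebra to the
coinvariant algebra of $W(\supp U)$.

$(ii)$ There exist generic reflection submodules, and each of them
generates a copy of $S_W$ in $\Nic_W$.
\end{xtheorem}

Fix $U$, and use the notation of \ref{coinv} with $R'=\supp U$. Since
$U$ is $W$-stable, \eqref{def_D} shows that the subalgebra
$T(U)\subseteq T(V)$ is preserved by every $\D{\alpha}$, and is killed
by $\D{\alpha}$ if $\alpha\notin R'$.

\begin{xlemma}
\label{lemma_phi}
There are a surjective homomorphism of graded algebras
$\phi\colon T(U)\to S(\h')$ and non-zero scalars $c_\alpha$,
$\alpha\in R'$, such that
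\begin{equation}
\label{intertwine}
   \phi(f\D{\alpha})=c_\alpha\,\phi(f)\dd{\alpha}
   \qquad\text{for all }f\in T(U),\ \alpha\in R'.
\end{equation}
\end{xlemma}
\begin{proof}
Write $U=\mu(\h)$ and let $\alpha\in R$. If $(x,\alpha)=0$, then
$s_\alpha$ fixes $\mu(x)$ and negates $[\alpha]$, so
$\langle\mu(x),[\alpha]\rangle=0$. Hence there is a scalar $c_\alpha$
with
\begin{equation}
\label{degree_one}
   \langle\mu(x),[\alpha]\rangle=2c_\alpha(x,\alpha)
   \qquad\text{for all }x\in\h,
\end{equation}
and $c_\alpha\ne 0$ exactly when $\alpha\in R'$. It follows that
$\ker\mu=\h'^\perp$, so $\mu$ restricts to an isomorphism of
$W'$-modules $\h'\to U$. Extend its inverse to an algebra map
$\phi\colon T(U)\to S(\h')$, which is graded, surjective and
$W'$-equivariant. Equation \eqref{intertwine} is trivial for $f=1$ and
is \eqref{degree_one} for $f\in U$. It passes to products, because the
Leibniz rules in \eqref{leibniz_d} and \eqref{leibniz_D} are the same.
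\end{proof}

\subsection{Proof of the Theorem}
\label{proof_main}
$(i)$ We show by induction on the degree that a homogeneous $f\in T(U)$
lies in $J$ if and only if $\phi(f)\in I$. In degree zero, both
conditions say that $f=0$. In positive degree,
\begin{align*}
   f\in J
   &\iff f\D{\alpha}\in J\ \text{ for all }\alpha\in R'
      &&\text{by Criterion \ref{crit_J}}\\
   &\iff \phi(f)\dd{\alpha}\in I\ \text{ for all }\alpha\in R'
      &&\text{by induction and \eqref{intertwine}}\\
   &\iff \phi(f)\in I
      &&\text{by Criterion \ref{crit_I}.}
\end{align*}
So $\phi$ induces an isomorphism of graded algebras
\[
   T(U)/(T(U)\cap J)\ \cong\ S(\h')/I=S_{W'}.
\]
The left hand side is the subalgebra of $\Nic_W$ generated by $U$. It
is commutative because the right hand side is.

$(ii)$ The map
\begin{equation}
\label{standard_mu}
   \mu(x)=\sum_{\alpha\in R}(x,\alpha)[\alpha]
\end{equation}
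is $W$-equivariant and satisfies \eqref{degree_one} with all
$c_\alpha=1$, so its image is generic. For any generic $U$ we have
$W(\supp U)=W$, and $(i)$ applies. \qed


\section{The subalgebra of $\Nic_W$ generated by the simple roots}
\label{sec_nil}

\subsection{The nilCoxeter algebra, actions and pairings}
The nilCoxeter algebra $N_W$ has generators $u_1,\dots,u_r$ and
relations
\[
   u_i^2=0,\qquad
   u_iu_ju_i\cdots=u_ju_iu_j\cdots\quad
   (i\ne j,\ \text{both words of length }m_{ij}).
\]
It has the standard basis $\{u_w\mid w\in W\}$, where
$u_w=u_{i_1}\cdots u_{i_n}$ for a reduced word
$w=s_{i_1}\cdots s_{i_n}$. It acts on $S_W$ by $pu_i=p\dd{\alpha_i}$
and is paired with $S_W$ by $\langle p,u\rangle=\epsilon(pu)$, where
$\epsilon$ is the constant term; see \cite[Chapter IV]{H}.

Like every Nichols algebra of a self-dual braided space, $\Nic_W$ acts
on itself on the right by braided derivatives
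\cite[Chapter 10]{Mbook}. The monomial $x=[\gamma_1]\cdots[\gamma_n]$
acts as $\D{x}=\D{\gamma_1}\cdots\D{\gamma_n}$, and the self-duality
pairing of $\Nic_W$ is $\langle f,x\rangle=\epsilon(f\D{x})$.

From now on, $\mu\colon S_W\hookrightarrow\Nic_W$ denotes the embedding
which extends \eqref{standard_mu}, that is, the inverse of the
isomorphism in \ref{proof_main}. The second theorem of \cite{B} reads
as follows.

\begin{xtheorem}
\label{nil}
$(i)$ The defining relations of $N_W$ hold for
$[\alpha_1],\dots,[\alpha_r]$ in $\Nic_W$.

$(ii)$ The resulting homomorphism $\nu\colon N_W\to\Nic_W$,
$u_i\mapsto[\alpha_i]$, is injective.

$(iii)$ $\mu(pu)=\mu(p)\D{\nu(u)}$ for all $p\in S_W$ and $u\in N_W$.

$(iv)$ $\langle p,u\rangle=\langle\mu(p),\nu(u)\rangle$ for all
$p\in S_W$ and $u\in N_W$.
\end{xtheorem}

We use the mirror image of Criterion \ref{crit_J}. For a monomial
$x=[\gamma_1]\cdots[\gamma_n]$ in $T(V)$, let $x^{(k)}$ be $x$ with its
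$k$th letter deleted, and put
\[
   \delta(x)=\sum_{k=1}^n[\beta_k]\otimes x^{(k)},
   \qquad
   \beta_k=s_{\gamma_1}\cdots s_{\gamma_{k-1}}(\gamma_k).
\]
The linear map $\delta$ is a familiar component of the braided
coproduct; compare \cite{MS} and \cite[Proposition 3.1]{L}.

\begin{xcriterion}
\label{crit_delta}
A homogeneous $x\in T(V)$ of positive degree lies in $J$ if and only if
$\delta(x)\in V\otimes J$.
\end{xcriterion}
\begin{proof}
On $V^{\otimes n}$ we have $\delta=\sum_{k=1}^n\Psi_1\cdots\Psi_{k-1}$.
The elements $t_1\cdots t_{k-1}$ are the shortest representatives of
the cosets $H\sigma$ in $\Symm_n$, where $H$ is generated by
$t_2,\dots,t_{n-1}$. Hence $\Sigma_n=(\id\otimes\Sigma_{n-1})\,\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{nil}}
$(i)$ Let $a=[\alpha_i]$, $b=[\alpha_j]$ and $m=m_{ij}$, where
$i\ne j$. Since $\delta(a^2)=a\otimes a-a\otimes a=0$, we have
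$a^2\in J$, and likewise $b^2\in J$.

Write $A_n=aba\cdots$ and $B_n=bab\cdots$ for the alternating words of
length $n$. Deleting a letter of $A_m$ other than the first or the last
creates a factor $a^2$ or $b^2$. The root $\beta_k$ of this word is
$\alpha_i$ rotated towards $\alpha_j$ through the angle $(k-1)\pi/m$,
so $\beta_1=\alpha_i$ and $\beta_m=\alpha_j$. Therefore
\[
   \delta(A_m)\equiv a\otimes B_{m-1}+b\otimes A_{m-1}
   \pmod{V\otimes J}.
\]
The right hand side is unchanged when $i$ and $j$ are swapped. So
$\delta(A_m-B_m)\in V\otimes J$, and $A_m-B_m\in J$ by Criterion
\ref{crit_delta}.

$(ii)$ Let $x=[\alpha_{i_1}]\cdots[\alpha_{i_n}]$ come from a reduced
word, with $n\ge 1$. Then $\beta_1,\dots,\beta_n$ are distinct positive
roots \cite[1.7]{Hu}, so $x\in J$ would imply $x^{(n)}\in J$ by
Criterion \ref{crit_delta}. But $x^{(n)}$ comes from a shorter reduced
word, and $1\notin J$. By induction, $\nu(u_w)\ne 0$ for all $w\in W$.

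Now grade $T(V)$ by the group $W$, giving $[\alpha]$ the degree
$s_\alpha$. The $\Psi_k$ preserve this grading, so it descends to
$\Nic_W$. The non-zero elements $\nu(u_w)$ have distinct degrees $w$,
and are therefore linearly independent.

$(iii)$, $(iv)$ Since all $c_\alpha=1$, equation \eqref{intertwine}
gives $\mu(p\dd{\alpha})=\mu(p)\D{\alpha}$. Iterating this with simple
roots yields $(iii)$, and taking constant terms yields $(iv)$. \qed

\begin{xremark}
The pairing of $S_W$ with $N_W$ is well known to be non-degenerate. We
have not used this, and it can be recovered as follows. Criterion
\ref{crit_I} with $R'=\{\alpha_1,\dots,\alpha_r\}$ shows, by induction
on the degree, that the pairing embeds $S_W$ in $N_W^*$. So it suffices
to check that $\dim S_W\ge|W|$. Homogeneous polynomials which lift a
basis of $S_W$ generate $S(\h)$ as a module over $S(\h)^W$, again by
induction on the degree. Every element of the fraction field $K$ of
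$S(\h)$ can be written with an invariant denominator, so these
polynomials span $K$ over $K^W$. Finally, $[K:K^W]=|W|$ by Galois
theory.
\end{xremark}


\section{The proofs of Bazlov, Kirillov-Maeno and Bazlov-Berenstein}

\subsection{The main theorem}
Lemma \ref{lemma_phi} is the counterpart of the key lemma of \cite{B},
which in turn goes back to \cite[Proposition 9.5]{FK}. In \cite{B} and
\cite{KM2} that lemma concerns a map from $S(\h)$ to the Nichols
algebra. It can be stated only after commutativity has been proved,
which both papers do by expanding
$(\id+\Psi)(\mu(x)\otimes\mu(y))$ as a sum over pairs of reflections.
Reversing the arrow removes this calculation.

For injectivity, \cite{B} relies on the non-degeneracy of the pairing
between $S_W$ and $N_W$, for which it refers to \cite{H}. The proof in
\cite{KM2} relies on Chevalley's theorem that the coinvariants afford
the regular representation, and on a lemma of Rampetas and Shoji
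concerning the coinvariant of top degree \cite[Lemmas 4.1, 4.2]{KM2}.
The route of \cite{BB} passes through the theory of braided doubles and
the minimality of the restricted Cherednik algebra. None of these
results enters Sections \ref{sec_coinv}--\ref{sec_main}. We do not even
need to know there that $S_W$ is finite-dimensional.

\subsection{The nilCoxeter theorem}
In \cite{B}, the relation $A_m=B_m$ is proved by computing the full
symmetrisation of each side as a sum over the $2^{m-1}$ maximal paths
in the Bruhat graph of a dihedral group. We apply only one factor
$\delta$ of the symmetriser, and two terms survive. The injectivity of
$\nu$ is deduced in \cite{B} from the main theorem and the duality
between $S_W$ and $N_W$, neither of which we use for it. Monomials
attached to reduced words were already studied in \cite{MS}, and we
claim no novelty for the argument showing their independence.

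\subsection{The Fomin-Kirillov algebras}
Criterion \ref{crit_J} involves all the relations of $\Nic_W$. Thus our
argument, like Bazlov's, concerns the Nichols algebra, and does not
show that the invariants already vanish in the quadratic algebra
$\mathcal{E}_n$, as was proved in \cite{FK}. The distinction matters:
according to a recent preprint of Zhang \cite{Z}, the surjection
$\mathcal{E}_n\to\Nic_{\Symm_n}$, conjectured in \cite{B} and elsewhere
to be an isomorphism, has a non-zero kernel for every $n\ge 6$.


\end{document}
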